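\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cle}{\preccurlyeq}

\title{A classification of homomorphisms from $\W$-stable C*-algebras into arbitrary C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the Cuntz semigroup classifies the $\ast$-homomorphisms from $A\otimes\W$ to $B\otimes\K$, where $\W$ is the Razak--Jacelon algebra, $A$ is a separable C*-algebra of locally finite nuclear dimension, and $B$ is any C*-algebra. Nothing is assumed about the ideals, the stable rank, the comparison theory, or the exactness of $B$. Among the separable $\Z$-stable C*-algebras of locally finite nuclear dimension, the $\W$-stable ones are, up to stable isomorphism, the only domains for which such a theorem holds.
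\end{abstract}
\maketitle

\section{Introduction}

This paper belongs to the part of the classification program that studies nonsimple C*-algebras by means of the Cuntz semigroup. The theorems in this area have a common form: every suitable morphism of Cuntz semigroups comes from a $\ast$-homomorphism, which is unique up to approximate unitary equivalence. This was proved for AI algebras by A. Ciuperca and G. Elliott \cite{CE}, for inductive limits of tree algebras in \cite{CES}, and for inductive limits of splitting interval algebras by L. Santiago \cite{San}, who expected that his approach would reach more general C*-algebras. L. Robert \cite{Rob} then treated, with an augmented invariant, all inductive limits of one-dimensional NCCW complexes with trivial $\mathrm K_1$-group. In each of these results the domain is built from one-dimensional blocks and the codomain has stable rank one. The condition on the codomain cannot simply be dropped, even when the domain is $\CC_0(0,1]$ (see \cite{RS}). The classification of embeddings by K-theory and traces in \cite{CGSTW} also needs regularity of the codomain, namely $\Z$-stability and strict comparison.

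Here we give a large class of domains for which the Cuntz semigroup classifies $\ast$-homomorphisms with no condition at all on the codomain. Let $\W$ be the Razak--Jacelon algebra \cite{Raz,Jac}. A C*-algebra has \emph{locally finite nuclear dimension} if each of its finite subsets is approximately contained in C*-subalgebras of finite nuclear dimension. This is the case for all approximately subhomogeneous C*-algebras, whatever their dimension growth \cite{NW}, and for all separable nuclear $\OO_\infty$-stable C*-algebras \cite{BGSW}. Our main result is the following:

\begin{theorem}\label{main}
Let $A$ be a separable C*-algebra of locally finite nuclear dimension and let $B$ be an arbitrary C*-algebra. For every Cuntz semigroup morphism $\alpha\colon\Cu(A\otimes\W)\to\Cu(B)$ there is a $\ast$-homomorphism $\phi\colon A\otimes\W\to B\otimes\K$ with $\Cu(\phi)=\alpha$. Any two such $\ast$-homomorphisms are approximately unitarily equivalent.
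\end{theorem}

For $\Z$-stable domains, absorption of $\W$ is exactly what makes this possible:

\begin{theorem}\label{converse}
Let $A$ be a separable $\Z$-stable C*-algebra of locally finite nuclear dimension. The conclusion of Theorem \ref{main} holds for all $B$ with $A$ in place of $A\otimes\W$ if and only if $A\otimes\K\cong A\otimes\W\otimes\K$.
\end{theorem}

We record two special cases of Theorem \ref{main}.

\begin{corollary}\label{embedding}
Let $B$ be a C*-algebra. The approximate unitary equivalence classes of $\ast$-homomorphisms $\W\to B\otimes\K$ correspond bijectively to the families $(x_r)_{0<r<\infty}$ in $\Cu(B)$ such that $x_r+x_s=x_{r+s}$, $x_r\ll x_s$ for $r<s$, and $x_s=\sup_{r<s}x_r$.
\end{corollary}

\begin{corollary}\label{isomorphism}
Let $A$ and $B$ be separable C*-algebras of locally finite nuclear dimension. Every isomorphism $\Cu(A\otimes\W)\to\Cu(B\otimes\W)$ is induced by a $\ast$-isomorphism $A\otimes\W\otimes\K\to B\otimes\W\otimes\K$.
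\end{corollary}

The closest earlier results are these. Santiago \cite{San2} showed that $A\otimes\W$ is an inductive limit of one-dimensional NCCW complexes when $A$ is an inductive limit of algebras $\CC_0(X)\otimes\M_n$. This brings such domains within reach of \cite{Rob} for codomains of stable rank one. In the purely infinite case, J. Gabe \cite{Gabe} proved that nuclear $\OO_2$-stable maps into an arbitrary C*-algebra are determined by their action on ideals, together with an existence theorem for $\OO_\infty$-stable codomains. Corollary \ref{isomorphism} is not new. The simple case is treated in \cite{EGLN}, and the recent preprint \cite{OAI} shows that the cone of traces classifies $A\otimes\W\otimes\K$ for every separable nuclear $A$. Our proof is independent of these two papers. The point of Theorem \ref{main} is that the codomain is arbitrary, and in this generality traces no longer suffice (Example \ref{example}). We have not been able to weaken the hypothesis on $A$ in Theorem \ref{main} to nuclearity.

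The proof goes as follows. Finite nuclear dimension lets us cover the identity map of the domain, with almost no waste, by central elements that come from order zero maps on finite-dimensional algebras. These elements can be carried from one $\ast$-homomorphism to another using only Cuntz comparison. Hence, if $\phi$ and $\psi$ have the same invariant, $N$ copies of $\phi$ embed in $M$ copies of $\psi$, with $M/N$ close to $1$. The small remainder is absorbed because $m$ and $m+1$ copies of the identity map of $\W$ are nearly unitarily equivalent. For existence, the same central elements produce an order zero map, which we then correct to a $\ast$-homomorphism.

Several ingredients are borrowed. The use of nuclear dimension to obtain Cuntz comparison follows \cite{Rob-n}. Lemma \ref{random} adapts the random matrix argument of U. Haagerup and S. Thorbj{\o}rnsen \cite{HT1}. The correction of the order zero map was suggested by the presentation of Razak's building blocks due to B. Jacelon and W. Winter \cite{JW}. Lemma \ref{descent} is the reparametrization argument of \cite[Section 4]{Gabe}.

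\section{Preliminary definitions and results}

\subsection{The Cuntz semigroup}
For positive elements $a,b$ of a C*-algebra $B$ we write $a\cle b$ if $x_n^*bx_n\to a$ for some $x_n\in B$. The Cuntz semigroup $\Cu(B)$ consists of the corresponding equivalence classes $[a]$ of positive elements of $B\otimes\K$. A \emph{Cuntz semigroup morphism} is a map that preserves zero, addition, order, suprema of increasing sequences, and the compact containment relation $\ll$ (see \cite{CEI}). The hereditary subalgebra generated by $a$ is denoted by $\Her(a)$. We use the following standard facts without comment.
\begin{itemize}
\item[(a)] If $x\le y$ are self-adjoint, then $x_+\cle y_+$. In particular, $(x-\epsilon)_+\cle y_+$ if $x,y$ are self-adjoint and $\|x-y\|\le\epsilon$.
\item[(b)] If $a\cle b$, $\epsilon>0$, and $c\in\Her((a-\epsilon)_+)$ is positive, then $c=x^*x$ for some $x$ with $xx^*\in\Her(b)$.
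\item[(c)] Elements of a hereditary subalgebra compare there as they do in the whole algebra.
\item[(d)] If $a\cle b$ in a subalgebra that commutes with a positive element $e$, then $ae\cle be$.
\end{itemize}
Matrix units are denoted by $E_{pq}$, and $\widetilde B$ is the unitization of $B$.

\subsection{Sequence algebras}
Let $B_\infty=\ell^\infty(B)/c_0(B)$. It contains $B$ as the constant sequences.

\begin{lemma}\label{criterion}
Let $x,y\in B_\infty$ be positive, with self-adjoint representing sequences $(x_n)$ and $(y_n)$.
\begin{itemize}
\item[(i)] $x\cle y$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that $(x_n-\epsilon)_+\cle(y_n-\delta)_+$ for all large $n$.
\item[(ii)] Let $\alpha\colon\Cu(A)\to\Cu(B)$ be a Cuntz semigroup morphism, let $a\in A_+$, and suppose that $\alpha[a]$ is represented by an element of $B$. Then $[x]\le\alpha[a]$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that $[(x_n-\epsilon)_+]\le\alpha[(a-\delta)_+]$ for all large $n$. Likewise, $\alpha[a]\le[x]$ if and only if for every $\epsilon>0$ there is $\delta>0$ such that $\alpha[(a-\epsilon)_+]\le[(x_n-\delta)_+]$ for all large $n$.
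\end{itemize}
\end{lemma}
\begin{proof}
(i) If $x\cle y$, then $\|r^*(y-\delta)_+r-x\|<\epsilon$ for some $r$ and $\delta>0$, and the same estimate holds in the $n$-th coordinate for large $n$. Conversely, write $(x_n-2\epsilon)_+=r_n^*r_n$ with $r_nr_n^*\in\Her((y_n-\delta)_+)$. The sequence $r=(r_n)$ is bounded, and $g(y)r=r$ for $g(t)=\min(t_+/\delta,1)$. Hence $(x-2\epsilon)_+\cle y$.

(ii) If $\alpha[a]=[b]$, the families $\alpha[(a-\epsilon)_+]$ and $[(b-\epsilon)_+]$, $\epsilon>0$, are cofinal in each other. Now apply (i).
\end{proof}

By (i), applied to $B\otimes\K$, the map $\Cu(B)\to\Cu(B_\infty)$ is an order embedding. We treat it as an inclusion.

Let $A$ be separable and let $\phi,\psi\colon A\to B$ be $\ast$-homomorphisms. For a finite set $G\subset A$ and $\epsilon>0$ we write $\phi\sim_{G,\epsilon}\psi$ if there is a contraction $v\in B$ such that
\begin{equation}\label{mvn}
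\|v^*\psi(a)v-\phi(a)\|<\epsilon,\qquad \|v\phi(a)v^*-\psi(a)\|<\epsilon\qquad(a\in G).
\end{equation}
It makes no difference to allow $v$ to be a multiplier. We write $\phi\sim\psi$ if this holds for all $G$ and $\epsilon$, and $\phi\lesssim\psi$ if the first inequality in \eqref{mvn} can be arranged for all $G$ and $\epsilon$. These relations are not affected by adding zero summands, and they are compatible with direct sums and with composition. For stable $B$, the relation $\sim$ is approximate unitary equivalence \cite[Section 3]{Gabe}. If the codomain is a sequence algebra, a diagonal argument gives a single $v$ for which the expressions in question vanish for all $a\in A$.

\begin{lemma}\label{complement}
Let $A$ be separable and let $\phi,\psi\colon A\to B_\infty$ be $\ast$-homomorphisms.
\begin{itemize}
\item[(i)] If $\phi\lesssim\psi$, then $\psi\sim\phi\oplus\theta$ for some $\ast$-homomorphism $\theta\colon A\to B_\infty$.
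\item[(ii)] If $\phi\sim\psi$, then $\phi\oplus0$ is conjugated to $\psi\oplus0$ by a sequence of unitaries of $\M_2(\widetilde B)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ be a contraction with $v^*\psi(\cdot)v=\phi$. Then
\[
|\psi(a)v-v\phi(a)|^2=-\phi(a)^*(1-v^*v)\phi(a),
\]
so both sides are zero. Thus $vv^*$ commutes with $\psi(A)$ and acts on it as a projection. It follows that $\theta=(1-vv^*)\psi$ is a $\ast$-homomorphism and that $\psi$ is the orthogonal sum of $v\phi(\cdot)v^*$ and $\theta$. This proves (i). In (ii) we have $\theta=0$, and we use the unitaries
\[
\begin{pmatrix}v_n&(1-v_nv_n^*)^{1/2}\\-(1-v_n^*v_n)^{1/2}&v_n^*\end{pmatrix},
\]
where $(v_n)$ is a sequence of contractions representing $v$.
\end{proof}

\subsection{The Razak--Jacelon algebra}
The algebra $\W$ is simple, has a unique trace $\tau$ up to scalars, has nuclear dimension one and trivial K-theory, and absorbs the universal UHF algebra $\Q$. Its Cuntz semigroup is $[0,\infty]$. We need two further facts.
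\begin{itemize}
\item[(W1)] There is a point-norm continuous group $(\rho_r)_{r>0}$ of automorphisms of $\W\otimes\K$ with $\tau\circ\rho_r=r\tau$. It is the dual action on a crossed product $\OO_2\rtimes\mathbb R$ of \cite{KK}, which is identified with $\W\otimes\K$ in \cite{Rob}.
\item[(W2)] Two $\ast$-homomorphisms $\W\otimes\K\to\M_n(\W\otimes\K)$ that multiply the trace by the same finite factor are approximately unitarily equivalent, by unitaries in the unitization \cite[Theorem 1.0.1 and Section 6]{Rob}.
\end{itemize}
Until Theorem \ref{main} has been proved, $A$ is a separable C*-algebra of locally finite nuclear dimension and
\[
D=A\otimes\W\otimes\K .
\]
If $A$ has finite nuclear dimension, so does $D$ \cite{WZ2}. We write $\rho_r$ also for the automorphism $\id_A\otimes\rho_r$ of $D$. By (W2),
\begin{equation}\label{additive}
\rho_r\oplus\rho_s\sim\rho_{r+s}.
\end{equation}

\begin{lemma}\label{absorb}
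Let $G\subset D$ be finite and let $\epsilon>0$. There are $m\ge1$ and a unitary multiplier $u$ of $\M_{m+1}(D)$, connected to $1$ by a norm continuous path of unitaries, such that
\[
\|u\,\diag(a,a,\dots,a)\,u^*-\diag(0,a,\dots,a)\|<\epsilon\qquad(a\in G).
\]
\end{lemma}
\begin{proof}
Choose $m$ such that $\|\rho_{1+1/m}(a)-a\|<\epsilon/2$ for $a\in G$. By (W2), the sum of $m+1$ copies of the identity map of $\W\otimes\K$ is approximately unitarily equivalent to the sum of $0$ and $m$ copies of $\rho_{1+1/m}$. The unitaries are connected to $1$ because $\M_{m+1}(\W\otimes\K)$ is stable and has trivial $\mathrm K_1$-group. Tensor them with $1$.
\end{proof}

\subsection{Comparison of central elements}\label{central}
In this subsection $D$ has nuclear dimension $d<\infty$.

\begin{lemma}\label{random}
Let $x_1,\dots,x_m$ and $b\ge0$ be elements of $\M_k(D_\infty\cap D')$ such that
\[
b\Big(\sum_ix_i^*x_i\Big)b\ge b^2,\qquad \Big\|\sum_ix_ix_i^*\Big\|<1.
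\]
Then $b\cle\sum_ix_ix_i^*$ in $\M_k(D_\infty\cap D')$.
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_m,T_1',\dots,T_m'$ be the creation operators on the full Fock space over $\mathbb C^{2m}$. They are isometries with orthogonal ranges, and they generate a nuclear C*-algebra $\mathcal T$. The elements $s_i=T_i+T_i'^*$ form a free circular family. By the theorem of Haagerup and Thorbj{\o}rnsen \cite{HT2}, the unital C*-algebra $\mathcal S$ that they generate embeds unitally in $\prod_n\M_n/\bigoplus_n\M_n$, and hence in $\Q_\infty$.

Set $X_1=\sum x_i\otimes T_i$, $X_2=\sum x_i\otimes T_i'^*$, and $X=X_1+X_2$. Then $X_1^*X_1=\sum x_i^*x_i\otimes1$ and $X_2X_2^*=\sum x_ix_i^*\otimes1$. In a faithful representation we therefore have $\|Xb\xi\|\ge(1-\|X_2\|)\|b\xi\|$ for every vector $\xi$. That is, $bX^*Xb\ge\gamma b^2$, where $\gamma=(1-\|X_2\|)^2>0$.

Let $(x_{i,n})$ and $(b_n)$, with $b_n\ge0$, represent $x_i$ and $b$. Since $\mathcal T$ is nuclear, $D_\infty\otimes\mathcal T$ maps to $(D\otimes\mathcal T)_\infty$. Hence $Y_n=\sum_ix_{i,n}\otimes s_i$ satisfies
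\begin{equation}\label{below}
b_nY_n^*Y_nb_n\ge\gamma b_n^2-\epsilon_n,\qquad\text{with }\epsilon_n\to0.
\end{equation}
Fix $n$. Since $D$ is nuclear, $D\otimes\mathcal S$ maps to $(D\otimes\Q)_\infty$. So we may replace the $s_i$ in $Y_n$ by elements of $\Q$ of norm at most $2$, at the cost of adding $1/n$ to $\epsilon_n$. Since $D$ absorbs $\Q$, there is an isomorphism $\Phi_n\colon D\otimes\Q\to D$ with $\|\Phi_n(a\otimes1)-a\|<1/n$ whenever $a$ is an entry of some $x_{i,n}$ or of $b_n$, or one of the first $n$ terms of a fixed dense sequence in $D$.

The element $Y=(\Phi_n(Y_n))_n$ lies in $\M_k(D_\infty\cap D')$. By \eqref{below} it satisfies $bY^*Yb\ge\gamma b^2$, and also $YY^*\le4m\sum x_ix_i^*$. Hence $b\cle Y^*Y\cle YY^*\cle\sum x_ix_i^*$.
\end{proof}

A completely positive contractive (c.p.c.) order zero map $\theta\colon F\to B$ corresponds to a $\ast$-homomorphism $\CC_0(0,1]\otimes F\to B$ that sends $t\otimes x$ to $\theta(x)$ \cite{WZ1}. We denote the image of $f\otimes x$ by $\theta^f(x)$.

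By \cite[Proposition 3.2]{WZ2} there are finite-dimensional C*-algebras $F_{i,n}$, c.p.c. maps $\sigma_{i,n}\colon D\to F_{i,n}$, and c.p.c. order zero maps $\theta_{i,n}\colon F_{i,n}\to D$, for $0\le i\le d$ and $n\in\N$, with the following property. The induced maps
\[
D\stackrel{\sigma_i}{\longrightarrow}F_i:=\prod_nF_{i,n}\Big/\bigoplus_nF_{i,n}\stackrel{\theta_i}{\longrightarrow}D_\infty
\]
have order zero, and $\sum_i\theta_i\sigma_i(a)=a$ for all $a\in D$.

The map $\theta_i\sigma_i$ is dominated by the inclusion $D\to D_\infty$ in the completely positive order. By Arveson's Radon--Nikodym theorem it is therefore a $D$-bimodule map. Also, $\sigma_i(a)\sigma_i(bc)=\sigma_i(ab)\sigma_i(c)$, since $\sigma_i$ has order zero. A diagonal argument applied to the images under $\sigma_i$ of an approximate unit of $D$ now gives positive contractions $q_i\in F_i$ such that, for all $a,b\in D$,
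\begin{equation}\label{q}
q_i\sigma_i(ab)=\sigma_i(ab)q_i=\sigma_i(a)\sigma_i(b),\qquad
\theta_i(q_i)a=a\theta_i(q_i)=\theta_i\sigma_i(a),
\end{equation}
and such that $z=\sum_i\theta_i(q_i)$ is a contraction. Note that $z$ acts as a unit on $D$.

Let $\mathcal F$ be the set of functions $f\colon[0,1]\to[0,1]$ of the form $f(t)=t\tilde f(t)$ with $\tilde f$ continuous. For $f,g\in\mathcal F$ set
\[
c_i(f,g)=\theta_i^f(g(q_i)).
\]
The first relation in \eqref{q} gives $\sigma_i^g(a)=\tilde g(q_i)\sigma_i(a)$. Multiplying the second relation by the multiplier of the range of $\theta_i$ induced by $\tilde f\otimes\tilde g(q_i)$, we get
\begin{equation}\label{cia}
c_i(f,g)a=ac_i(f,g)=\theta_i^f(\sigma_i^g(a))\qquad(a\in D).
\end{equation}
In particular, $c_i(f,g)\in D_\infty\cap D'$.

Fix an integer $L\ge6d+8$, and set
\begin{equation}\label{NM}
N=L^2-6L(d+1)-1,\qquad M=L^2+1.
\end{equation}
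Then $0<N<M$, and $M/N\to1$ as $L\to\infty$. For $0\le k<L$ let $f_k(t)=\min(1,(Lt-k)_+)$. These functions belong to $\mathcal F$ and satisfy $f_{k-1}f_k=f_k$ and $\sum_{k\ge p}f_k=(Lt-p)_+$. Write $c_{i,k,l}=c_i(f_k,f_l)$.

\begin{proposition}\label{tiling}
There is a positive contraction $z'\in D_\infty\cap D'$ that acts as a unit on $D$ and such that, in $\Cu(D_\infty\cap D')$,
\[
N[z']\le\sum_{i}\sum_{k,l\ge3}[c_{i,k,l}],\qquad \sum_{i}\sum_{k,l\ge1}[c_{i,k,l}]\le M[z].
\]
\end{proposition}
\begin{proof}
For $s,t\in[0,1]$ we have $(Ls-3)_+(Lt-3)_+\ge L^2st-6L$. Hence
\[
\sum_i\sum_{k,l\ge3}c_{i,k,l}\ge L^2z-6L(d+1),\qquad \sum_i\sum_{k,l\ge0}c_{i,k,l}=L^2z.
\]

Let $\eta=1/(2L^2)$, $z'=\eta^{-1}(z-1+\eta)_+$, and $\lambda=N+1/2$. Let $j$ run over the triples $(i,k,l)$ with $k,l\ge3$. Then $z'(\sum_jc_j)z'\ge\lambda z'^2$. For $1\le p\le N$ set $x_{j,p}=\lambda^{-1/2}c_j^{1/2}\otimes E_{jp}$. We have
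\[
\sum x_{j,p}^*x_{j,p}=\lambda^{-1}\sum_jc_j\otimes1_N,\qquad \sum x_{j,p}x_{j,p}^*=(N/\lambda)\,\diag(c_j)_j.
\]
Lemma \ref{random}, with $b=z'\otimes1_N$, gives the first inequality.

Now let $j$ run over the triples with $k,l\ge1$, and set $c_j^+=c_{i,k-1,l-1}$. Then $c_j^+c_j=c_j$ and $\sum_jc_j^+\le L^2z$. For $1\le p\le M$ set $x_{j,p}=M^{-1/2}(c_j^+)^{1/2}\otimes E_{pj}$. We have
\[
\sum x_{j,p}^*x_{j,p}=\diag(c_j^+)_j,\qquad \sum x_{j,p}x_{j,p}^*\le(L^2/M)\,z\otimes1_M.
\]
Lemma \ref{random}, with $b=\diag(c_j)_j$, gives the second inequality.
\end{proof}

\section{Approximate uniqueness}

\begin{theorem}\label{uniqueness}
Let $B$ be a C*-algebra and let $\phi,\psi\colon D\to B$ be $\ast$-homomorphisms with $\Cu(\phi)=\Cu(\psi)$. Then $\phi\sim\psi$.
\end{theorem}

The main step is a one-sided comparison. We state it in a form that will also serve in the next section. Given a $\ast$-homomorphism $\pi\colon D\to C$ into a unital C*-algebra, set
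\[
R_\pi=\big(C_\infty\cap\pi(D)'\big)\big/\{x\in C_\infty: x\pi(D)=\pi(D)x=0\}.
\]
We write $\pi$ also for the induced map $D_\infty\to C_\infty$.

\begin{proposition}\label{comparison}
Suppose that $D$ has nuclear dimension $d<\infty$, and let $N,M$ be as in \eqref{NM}. Let $\pi\colon D\to C$ be a $\ast$-homomorphism into a unital C*-algebra, and let $e,e',e''\in C\cap\pi(D)'$ be positive contractions with $e''e'=e'$. If $\pi(a)e\cle\pi(a)e'$ in $C$ for all $a\in D_+$, then
\[
N[e]\le M[e'']\quad\text{in }\Cu(R_\pi).
\]
\end{proposition}
\begin{proof}
We claim that
\begin{equation}\label{transport}
\pi(c_i(f,g))e\cle\pi(c_i(f,g))e''\quad\text{in }C_\infty\cap\pi(D)'
\end{equation}
for all $i$ and all $f,g\in\mathcal F$. This suffices. Indeed, $e$ and $e''$ commute with $\pi(D_\infty)$, and $\pi(z)$ and $\pi(z')$ are both equal to $1$ in $R_\pi$. So Proposition \ref{tiling} and \eqref{transport} give
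\[
N[e]\le\sum_i\sum_{k,l\ge3}[\pi(c_{i,k,l})e]\le\sum_i\sum_{k,l\ge3}[\pi(c_{i,k,l})e'']\le M[e''].
\]

Let us prove \eqref{transport}, omitting the index $i$. Let $\eta>0$, and set $f'=(f-\eta)_+$ and $f''=(f-\eta/2)_+$. Choose $f^+\in\mathcal F$ equal to $1$ where $f\ge\eta/2$ and to $0$ where $f\le\eta/4$. Fix $n$ and a simple summand of $F_n$, with matrix units $E_{pq}$, and let $h=\theta_n(E_{11})$. By hypothesis $\pi(f''(h))e\cle\pi(f''(h))e'$. The element $\pi(f'(h))(e-\eta)_+$ lies in the hereditary subalgebra generated by $(\pi(f''(h))e-\eta^2/2)_+$. Hence there is $x\in C$ with
\[
x^*x=\pi(f'(h))(e-\eta)_+,\qquad xx^*\in\Her(\pi(f''(h))e').
\]
In particular, $\pi(f^+(h))x=x=x\pi(f^+(h))$ and $e''x=x$. Let $y_n$ be the sum, over the simple summands of $F_n$, of the elements
\[
\sum_p\pi(\theta_n^{f^+}(E_{p1}))\,x\,\pi(\theta_n^{f^+}(E_{1p})).
\]
Multiplying out, we find that
\[
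y_n^*y_n=\pi(\theta_n^{f'}(1))(e-\eta)_+,\qquad e''y_n=y_n,
\]
and that $y_n$ commutes with $\pi(\theta_n^{f^+}(F_n))$.

Thus $y=(y_n)$ is a contraction in $C_\infty$ that commutes with $\pi(\theta^{f^+}(F))$. Set $w=y\,\pi(c(f^+,g))=\pi(c(f^+,g))\,y$. By \eqref{cia}, for $a\in D$,
\[
w\pi(a)=y\,\pi(\theta^{f^+}(\sigma^g(a)))=\pi(\theta^{f^+}(\sigma^g(a)))\,y=\pi(a)w.
\]
So $w\in C_\infty\cap\pi(D)'$. Moreover,
\[
w^*w=\pi(c(f',g^2))(e-\eta)_+,\qquad ww^*\le\big(\pi(c(f^+,g))e''\big)^2\cle\pi(c(f,g))e''.
\]
Letting $\eta\to0$ we obtain $\pi(c(f,g^2))e\cle\pi(c(f,g))e''$. The elements $c(f,g^2)$ and $c(f,g)$ are Cuntz equivalent in $D_\infty\cap D'$, and \eqref{transport} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
We may assume that $B$ is stable. The $\sim$-classes of $\ast$-homomorphisms $D\to B_\infty$ then form an abelian monoid under direct sum. By Lemma \ref{complement}, its algebraic preorder $\le$ is the relation $\lesssim$. Let $x_r$ and $y_r$ be the classes of $\phi\rho_r$ and $\psi\rho_r$. By \eqref{additive}, both families are additive in $r$. We must show that $x_1=y_1$.

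Let us first show that
\begin{equation}\label{almost}
x_r\le y_s\quad\text{and}\quad y_r\le x_s\qquad\text{whenever }r<s.
\end{equation}
Let $A_1\subseteq A$ have finite nuclear dimension, and set $D_1=A_1\otimes\W\otimes\K$. Choose $N,M$ as in \eqref{NM} for $D_1$, with $rM/N<s$. Apply Proposition \ref{comparison} to the map
\[
\pi=\phi\rho_{r/N}\oplus\psi\rho_{r/N}\colon D_1\to\M_2(\widetilde B),
\]
with $e=E_{11}$ and $e'=e''=E_{22}$. As these are projections, we obtain a matrix $v$ over $R_\pi$ with $v^*v=E_{11}\otimes1_N$ and $vv^*\le E_{22}\otimes1_M$. A contractive lift of $v$ shows that the sum of $N$ copies of $\phi\rho_{r/N}$ is $\lesssim$ the sum of $M$ copies of $\psi\rho_{r/N}$ on $D_1$. Hence $\phi\rho_r\lesssim\psi\rho_s$ on $D_1$, by \eqref{additive}. Every finite subset of $D$ is approximately contained in such subalgebras $D_1$, so $x_r\le y_s$. The other inequality follows by symmetry.

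Next we show that the complement in \eqref{almost} can be chosen small. Let $k\ge2$ and $\delta=1/k$, and set $u=x_{(1-\delta)/k}$. By \eqref{almost} there are classes $a$ and $b$ with $y_{1/k}=u+a$ and $x_{(1+\delta)/k}=y_{1/k}+b$. Thus
\[
u+(a+b)=u+x_{2\delta/k}.
\]
Using this identity $k$ times we get $u+k(a+b)=u+x_{2\delta}\le x_{3\delta}$. So the class $w=ka$ satisfies
\begin{equation}\label{small}
y_1=x_{1-\delta}+w,\qquad w\le x_{3\delta}.
\end{equation}

Finally, let $G\subset D$ be finite and let $\epsilon>0$. Take $m$ from Lemma \ref{absorb}. Then $(m+1)w\sim_{G,\epsilon}mw$ for every class $w$. Choose $k$ so large that $3m\delta<1-\delta$ and $\|\rho_{1-\delta}(c)-c\|<\epsilon$ for $c\in G$. By \eqref{small} we have $x_{1-\delta}=mw+w'$ for some $w'$. Therefore
\[
y_1=(m+1)w+w'\sim_{G,\epsilon}mw+w'=x_{1-\delta}\sim_{G,\epsilon}x_1.
\]
As $G$ and $\epsilon$ are arbitrary, $x_1=y_1$.
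\end{proof}

\section{Approximate lifting}

In this section $D$ has nuclear dimension $d<\infty$ and $B$ is a stable C*-algebra.

\begin{theorem}\label{lifting}
Let $\alpha\colon\Cu(D)\to\Cu(B)$ be a Cuntz semigroup morphism, let $G\subset D$ be a finite set of positive contractions, and let $0<\epsilon<1$. There is a $\ast$-linear map $\phi\colon D\to(B_\infty)_\infty$ of norm at most $3$ such that, for all $a,b\in G$,
\begin{itemize}
\item[(i)] $\|\phi(a)\phi(b)-\phi(ab)\|<\epsilon$;
\item[(ii)] $[(\phi(a)-\frac23)_+]\le\alpha[(a-\frac14)_+]$ and $\alpha[(a-\frac23)_+]\le[(\phi(a)-\frac13)_+]$.
\end{itemize}
\end{theorem}

We begin by lifting a morphism approximately to an order zero map.

\begin{lemma}\label{model}
Let $\beta\colon\Cu(D)\to\Cu(B)$ be a Cuntz semigroup morphism, and let $N,M$ be as in \eqref{NM}. There are a commutative C*-algebra $Y$, positive contractions $e_1,e_2,e_3\in Y$ with $e_1e_2=e_2$ and $e_2e_3=e_3$, and a $\ast$-homomorphism $\kappa\colon Y\otimes D\to B_\infty$, such that
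\begin{equation}\label{bounds}
N\beta[a]\le[\kappa(e_3\otimes a)],\qquad[\kappa(e_1\otimes a)]\le M\beta[a]\qquad(a\in D_+).
\end{equation}
\end{lemma}
\begin{proof}
We use the notation of Subsection \ref{central}. Fix $i$, $n$, $k\ge3$, and a simple summand of $F_{i,n}$, and let $h=\theta_{i,n}(E_{11})$. Since $[f_k(h)]\ll[f_{k-1}(h)]$, there is a positive contraction $b\in B$ with
\[
[b]=\beta[f_{k-1}(h)],\qquad\beta[f_k(h)]\le[(b-\tfrac34)_+].
\]
To obtain it, take any representative $b_0$ of $\beta[f_{k-1}(h)]$ and set $b=\min(b_0/\delta,1)$ with $\delta$ small. Let $\vartheta_{i,k,n}\colon F_{i,n}\to B$ be the direct sum, over the simple summands, of the order zero maps $x\mapsto x\otimes b$. Here we use that $B$ is stable.

Let $x\in F_{i,n}$ be a positive contraction and let $\epsilon>0$. Then
\begin{align}
\beta[(\theta_{i,n}^{f_k}(x)-\epsilon)_+]&\le[(\vartheta_{i,k,n}^{f_2}(x)-\epsilon)_+],\label{low}\\
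[(\vartheta_{i,k,n}^{f_0}(x)-\epsilon)_+]&\le\beta[(\theta_{i,n}^{f_{k-2}}(x)-\epsilon)_+].\label{up}
\end{align}
Indeed, each side is a sum over the eigenvalues $\lambda>\epsilon$ of $x$. For such $\lambda$, since $f_2=1$ on $[\frac34,1]$ and $f_{k-2}f_{k-1}=f_{k-1}$, we have
\[
\beta[f_k(h)]\le[(\lambda f_2(b)-\epsilon)_+],\qquad[b]\le\beta[(\lambda f_{k-2}(h)-\epsilon)_+].
\]

Let $\vartheta_{i,k}\colon F_i\to B_\infty$ be the induced order zero map. Let $Y$ be the direct sum of copies of $\CC_0(0,1]\otimes\CC_0(0,1]$ indexed by the triples $(i,k,l)$ with $k,l\ge3$. Let $\kappa$ be the direct sum of the $\ast$-homomorphisms
\[
f\otimes g\otimes a\longmapsto\vartheta_{i,k}^f(\sigma_i^g(a)).
\]
In the summand $(i,k,l)$ set $e_1=f_0\otimes f_{l-2}$, $e_2=f_1\otimes f_{l-1}$, and $e_3=f_2\otimes f_l$.

Let $a\in D$ be a positive contraction. Multiplying the inequalities of Proposition \ref{tiling} by $a$ and using \eqref{cia}, we get in $\Cu(D_\infty)$
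\[
N[a]\le\sum_i\sum_{k,l\ge3}[\theta_i^{f_k}(\sigma_i^{f_l}(a))],\qquad
\sum_i\sum_{k,l\ge3}[\theta_i^{f_{k-2}}(\sigma_i^{f_{l-2}}(a))]\le M[a].
\]
Represent each $\sigma_i^{f_l}(a)$ by a sequence of positive contractions. This gives representing sequences $(y_n)$ of $\kappa(e_3\otimes a)$ and $(y_n')$ of $\kappa(e_1\otimes a)$. Now pass to coordinates by Lemma \ref{criterion}(i), apply $\beta$, and use \eqref{low} and \eqref{up}. We find that for every $\epsilon>0$ there is $\delta>0$ such that
\[
N\beta[(a-\epsilon)_+]\le[(y_n-\delta)_+],\qquad[(y'_n-\epsilon)_+]\le M\beta[(a-\delta)_+]
\]
for all large $n$. By Lemma \ref{criterion}(ii) this is \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
Take $m$ and $u$ from Lemma \ref{absorb} for $G$ and $\epsilon$. With $N,M$ as in \eqref{NM}, set
\[
K=N^4,\qquad K'=mN^2(1+M^2-N^2),\qquad r_-=1-\frac{K'}K,\qquad r_+=\Big(1+\frac{2K'}K\Big)\frac MN.
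\]
As $L\to\infty$ we have $K'/K\to0$ and $r_\pm\to1$. Fix $L$ so large that $K'<K$ and
\begin{equation}\label{close}
\|\rho_{r_\pm}(a)-a\|<\tfrac1{12}\qquad(a\in G).
\end{equation}
Apply Lemma \ref{model} to $\beta=\alpha\circ\Cu(\rho_{1/(KN)})$. Let $B_1\subseteq B_\infty$ be the hereditary subalgebra generated by the image of $\kappa$, and let $C$ be its multiplier algebra. Then $\kappa$ is the product of commuting $\ast$-homomorphisms $\pi\colon D\to C$ and $Y\to C$. We denote the images of $e_1,e_2,e_3$ in $C$ by the same letters.

The map $a\mapsto\pi(a)e_1$ fails to be multiplicative only where $0<e_1<1$. We first show that this region is small. By \eqref{bounds}, $N[\pi(a)e_1]\le M[\pi(a)e_3]$ for all $a\in D_+$. Apply Proposition \ref{comparison} to $\pi\otimes1_M$ and the elements $e_1\otimes1_N$, $e_3\otimes1_M$, $e_2\otimes1_M$. It gives $N^2[e_1]\le M^2[e_2]$ in $\Cu(R_\pi)$. The element $\ell=e_1-e_1^2$ is orthogonal to $e_2$, so $[\ell]+[e_2]\le[e_1]$. Therefore
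\[
N^2[\ell]+N^2[e_2]\le N^2[e_2]+(M^2-N^2)[e_2].
\]
Using this inequality $N^2$ times we obtain $N^4[\ell]\le N^2(1+M^2-N^2)[e_2]$. That is,
\begin{equation}\label{layer}
mK[\ell]\le K'[e_2].
\end{equation}

Let $\zeta\colon(0,1)\to[0,1]$ be continuous, compactly supported, and equal to $1$ on $[\frac13,\frac23]$. By \eqref{layer} there are $v_1,\dots,v_m\in\M_K(R_\pi)$ with
\begin{equation}\label{v}
v_p^*v_q=\delta_{pq}\,\zeta(e_1)\otimes1_K,\qquad v_pv_p^*\in\Her(e_2\otimes1_{K'}).
\end{equation}
Lift them to $\M_K(C_\infty\cap\pi(D)')$, and set $v_0=1$. From now on $\pi$ stands for $\pi\otimes1_K$. Any identity in $\M_K(R_\pi)$ holds for the lifts after multiplication by an element of $\pi(D)$.

Let $g\colon[0,1]\to[0,1]$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and linear in between. Set $e=g(e_1)\otimes1_K$. Let $f\in\CC_0(0,1)$. Then $(\zeta(e_1)\otimes1_K)f(e)=f(e)$, and in $\M_K(R_\pi)$ we have $ev_p=v_p$ and $f(e)v_p=0$ for $p\ge1$. Together with \eqref{v}, this shows that the formula
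\[
\Lambda(a\otimes f\otimes E_{pq})=v_p\,\pi(a)f(e)\,v_q^*\qquad(0\le p,q\le m)
\]
defines a $\ast$-homomorphism $\Lambda\colon D\otimes\CC_0(0,1)\otimes\M_{m+1}\to\M_K((B_1)_\infty)$. Let $\Delta_t=\diag(t,1,\dots,1)\in\M_{m+1}$, with $t$ in the position of index $0$. For $a\in D$ and $x$ in the domain of $\Lambda$ we have
\begin{equation}\label{module}
\pi(a)e\,\Lambda(x)=\Lambda((a\otimes\Delta)x),\qquad\pi(a)(e^2-e)=\Lambda(a\otimes(\Delta^2-\Delta)).
\end{equation}

Choose a norm continuous path $(u_t)_{t\in[0,1]}$ of unitary multipliers of $\M_{m+1}(D)$ with $u_t=u$ for $t\le\frac12$ and $u_t=1$ for $t\ge\frac34$. With $s=\min(2t,1)$, define
\[
\gamma(a)(t)=(1-s)\,a\otimes\Delta_0+s\,u_t(a\otimes1)u_t^*\qquad(a\in D).
\]
The function $\gamma(a)-a\otimes\Delta$ vanishes at $t=0$ and at $t=1$, so we can set
\[
\phi(a)=\pi(a)e+\Lambda(\gamma(a)-a\otimes\Delta).
\]
This is a $\ast$-linear map of norm at most $3$. Since $B$ is stable, we may regard it as taking values in $(B_\infty)_\infty$.

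Let us prove (i). By \eqref{module} and its adjoint,
\[
\phi(a)\phi(b)-\phi(ab)=\Lambda(\gamma(a)\gamma(b)-\gamma(ab)).
\]
The function $\gamma(a)\gamma(b)-\gamma(ab)$ vanishes for $t\ge\frac12$. For $t\le\frac12$ it is equal to
\[
-s(1-s)\big(a\otimes\Delta_0-u(a\otimes1)u^*\big)\big(b\otimes\Delta_0-u(b\otimes1)u^*\big),
\]
which has norm less than $\epsilon^2$ if $a,b\in G$.

Let us prove (ii). Let $\chi(t)=\min(2t,1,4-4t)$, and for $b\in D_+$ set $\Gamma(b)(t)=\chi(t)u_t(b\otimes1)u_t^*$. Considering separately $t\le\frac34$ and $t\ge\frac34$, we see that $\gamma(b)-b\otimes\Delta\le\Gamma(b)$. Hence
\begin{equation}\label{majorant}
\phi(b)\le\pi(b)e+\Lambda(\Gamma(b))\le2\|b\|.
\end{equation}
The element $\Gamma(b)$ is Cuntz equivalent to $b\otimes\chi\otimes1$, whose class is at most twice that of $b\otimes\chi\otimes(1-E_{00})$. By \eqref{v},
\[
\Lambda(b\otimes\chi\otimes(1-E_{00}))=\sum_{p\ge1}v_p\,\pi(b)\chi(e)\,v_p^*\le\kappa(e_1\otimes b)\otimes1_{K'}.
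\]
Also, $[\pi(b)e]\le K[\kappa(e_1\otimes b)]$.

Now let $a\in G$ and $b=(a-\frac13)_+$. Since $0\le a-b\le\frac13$, \eqref{majorant} gives $\phi(a)-\frac23\le\pi(b)e+\Lambda(\Gamma(b))$. By the preceding estimates, \eqref{bounds}, \eqref{additive}, and \eqref{close},
\[
[(\phi(a)-\tfrac23)_+]\le(K+2K')M\beta[b]=\alpha[\rho_{r_+}(b)]\le\alpha[(a-\tfrac14)_+].
\]
For the other inequality let $c=e_3\otimes(1_K-1_{K'})$. By \eqref{v}, $c$ annihilates the image of $\Lambda$, and $ec=c$. Thus $\phi(a)c=c\phi(a)=\pi(a)c$, and so $(\phi(a)-\frac13)_+c=\pi(b)c$. Therefore
\[
[(\phi(a)-\tfrac13)_+]\ge(K-K')N\beta[b]=\alpha[\rho_{r_-}(b)]\ge\alpha[(a-\tfrac23)_+].\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{converse}}

\begin{lemma}\label{descent}
Let $B$ be a C*-algebra and let $\alpha\colon\Cu(D)\to\Cu(B)$ be a Cuntz semigroup morphism. If $\alpha$ is induced by a $\ast$-homomorphism $\phi\colon D\to B_\infty$, then it is induced by a $\ast$-homomorphism $D\to\M_2(B)$.
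\end{lemma}
\begin{proof}
Choose maps $\phi_n\colon D\to B$ that represent $\phi$. A sequence of indices $n_k\to\infty$ defines an endomorphism of $B_\infty$ that fixes $B$. Hence $(\phi_{n_k})_k$ is again a $\ast$-homomorphism inducing $\alpha$. By Theorem \ref{uniqueness} and Lemma \ref{complement}(ii), any two $\ast$-homomorphisms obtained in this way become unitarily equivalent after adding a zero summand.

It follows that for every finite $G\subset D$ and every $\epsilon>0$ there is $n_0$ such that, whenever $n,n'\ge n_0$, some unitary of $\M_2(\widetilde B)$ conjugates $\phi_n\oplus0$ to within $\epsilon$ of $\phi_{n'}\oplus0$ on $G$. Otherwise, pairs of indices for which this fails would give two inequivalent sequences. We can therefore choose indices $n_k\to\infty$ and unitaries $U_k\in\M_2(\widetilde B)$ such that $U_k(\phi_{n_k}(a)\oplus0)U_k^*$ converges for $a$ in a dense subset of $D$. These maps represent a $\ast$-homomorphism into $\M_2(B)_\infty$, so they converge for all $a$. The limit is a $\ast$-homomorphism $D\to\M_2(B)$ that induces $\alpha$.
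\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Tensoring with $\K$, we may replace $A\otimes\W$ by $D$ and assume that $B$ is stable. Uniqueness is Theorem \ref{uniqueness}. Let us prove existence.

Suppose first that $A$ has finite nuclear dimension. Choose an increasing sequence $(G_n)$ of finite sets whose union is dense in the positive contractions of $D$. Let $\phi_n$ be given by Theorem \ref{lifting} for $G_n$ and $\epsilon=1/(n+1)$. These maps define a $\ast$-homomorphism $\phi\colon D\to((B_\infty)_\infty)_\infty$. We claim that it induces $\alpha$.

Let $a\in D_+$ and $\epsilon>0$. Let $g$ be $0$ on $(-\infty,\epsilon/2]$, $1$ on $[\epsilon,\infty)$, and linear in between. Choose $b\in\bigcup G_n$ with $\|b-g(a)\|<\frac1{12}$. For large $n$ we also have $\|\phi_n(b)-g(\phi_n(a))\|<\frac1{12}$. Hence, by Theorem \ref{lifting}(ii),
\begin{gather*}
[(\phi_n(a)-\epsilon)_+]\le[(\phi_n(b)-\tfrac23)_+]\le\alpha[(b-\tfrac14)_+]\le\alpha[(a-\tfrac\epsilon2)_+],\\
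\alpha[(a-\epsilon)_+]\le\alpha[(b-\tfrac23)_+]\le[(\phi_n(b)-\tfrac13)_+]\le[(\phi_n(a)-\tfrac\epsilon2)_+].
\end{gather*}
By Lemma \ref{criterion}(ii), $[\phi(a)]=\alpha[a]$. As $D$ is stable, the claim follows. Three applications of Lemma \ref{descent} now give a $\ast$-homomorphism $D\to\M_8(B)\cong B$ that induces $\alpha$.

In the general case, choose subalgebras $A_n\subseteq A$ of finite nuclear dimension such that every $a\in D$ is the limit of a sequence $a_n\in D_n=A_n\otimes\W\otimes\K$. By the first case there are $\ast$-homomorphisms $\phi_n\colon D_n\to B$ with $[\phi_n(b)]=\alpha[b]$ for all positive $b\in D_n$. The formula $\phi(a)=(\phi_n(a_n))_n$ defines a $\ast$-homomorphism $D\to B_\infty$. If $a$ and the $a_n$ are positive, then for large $n$
\[
\alpha[(a-2\epsilon)_+]\le[(\phi_n(a_n)-\epsilon)_+]\le\alpha[(a-\tfrac\epsilon2)_+].
\]
So $\phi$ induces $\alpha$, by Lemma \ref{criterion}(ii), and Lemma \ref{descent} completes the proof.
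\end{proof}

Corollary \ref{embedding} is the case $A=\mathbb C$, since the families in its statement are the Cuntz semigroup morphisms $[0,\infty]\to\Cu(B)$. For Corollary \ref{isomorphism}, lift the isomorphism and its inverse to the stabilizations. Both compositions are approximately inner, so Elliott's intertwining argument applies.

\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Theorem \ref{main}. For the other, we may assume that $A$ is stable. Let us show that every $x\in\Cu(A)$ is \emph{soft}, meaning that for each $x'\ll x$ there is $k$ with $(k+1)x'\le kx$.

Suppose that this fails for $x=[a]$. Then it fails for $x'=[(a-2\epsilon)_+]$, for some $\epsilon>0$. By \cite[Proposition 2.1]{OPR} there is an additive, order preserving map $f\colon\Cu(A)\to[0,\infty]$ with $f(x')=f(x)=1$. Its regularization $\lambda(y)=\sup_{y'\ll y}f(y')$ is additive and preserves order and suprema of increasing sequences (see \cite[Section 4]{ERS}). It satisfies $\lambda[(a-\epsilon)_+]=\lambda[a]=1$. Let $I$ be the closed ideal $\{b:\lambda[b^*b]=0\}$, so that $\lambda$ passes to $\Cu(A/I)$. The image of $a$ in $A/I$ has no spectrum in $(0,\epsilon)$. Its support is therefore a projection $p\in A/I$ with $\lambda[p]=1$. In particular, $[p]\ne0$ in $\mathrm K_0(p(A/I)p)$.

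Consider the two $\ast$-homomorphisms $A\to(A/I)\otimes\OO_\infty\otimes\K$ given by
\[
b\mapsto(b+I)\otimes1\otimes E_{11},\qquad b\mapsto(b+I)\otimes1\otimes(E_{11}+E_{22}).
\]
They agree on the Cuntz semigroup, because $1$ and $1\oplus1$ are Cuntz equivalent over $\OO_\infty$. By assumption they are approximately unitarily equivalent. Hence $[p]=2[p]$ in $\mathrm K_0(p(A/I)p\otimes\OO_\infty)\cong\mathrm K_0(p(A/I)p)$, which is a contradiction.

Since $A$ is $\Z$-stable, $\Cu(A)$ is almost unperforated and almost divisible. A Cuntz semigroup with these two properties, all of whose elements are soft, is isomorphic to its realification \cite[Section 7.5]{APT}. The realification of $\Cu(A)$ is isomorphic to $\Cu(A\otimes\W)$ \cite[Theorem 5.1.2]{Rob-c}. Thus $\Cu(A)\cong\Cu(A\otimes\W)$. The Cuntz semigroup classifies $\ast$-homomorphisms from $A$ by assumption, and from $A\otimes\W$ by Theorem \ref{main}. Elliott's intertwining argument gives $A\cong A\otimes\W\otimes\K$.
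\end{proof}

We end by showing that the Cuntz semigroup in Theorem \ref{main} cannot be replaced by traces, or even by quasitraces. The obstruction is a Chern class, in the spirit of the examples of Villadsen and Toms (see \cite{Toms}).

\begin{example}\label{example}
For $r=2^k\ge4$ let $B_k=\CC(\mathrm{PU}(r),\M_r)$, and let $\beta_k$ be the automorphism of $B_k$ given by $\beta_k(f)([u])=uf([u])u^*$. Set $B=\prod_kB_k/\bigoplus_kB_k$. Let $\lambda\colon\M_{2^\infty}\to B$ be the unital embedding given by constant functions, and let $\mu=(\beta_k)_k\circ\lambda$. Since $\M_{2^\infty}$ has a unique normalized quasitrace, $\lambda$ and $\mu$ induce the same map on lower semicontinuous quasitraces.

Let $p,q\in\M_4\subset\M_{2^\infty}$ be projections of ranks $1$ and $3$. The range of $\beta_k(p)$ contains a line bundle associated to $\mathrm U(r)\to\mathrm{PU}(r)$. Its first Chern class $y$ satisfies $y^{r-1}\ne0$ modulo $2$ \cite{BB}. On the other hand, the first Chern class $y'$ of a line subbundle of a trivial bundle of rank $3r/4$ satisfies $y'^{\,3r/4}=0$. Hence $\mu(p)\not\cle\lambda(q)$.

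By Corollary \ref{embedding} there are a $\ast$-homomorphism $\iota\colon\W\to\M_{2^\infty}\otimes\K$ and an element $a\in\W_+$ with $p\cle\iota(a)\cle q$. The maps $\lambda\iota$ and $\mu\iota$ from $\W$ to $B\otimes\K$ agree on quasitraces, and $\W$ has trivial K-theory. They are not approximately unitarily equivalent, because $\mu\iota(a)\not\cle\lambda\iota(a)$.
\end{example}

\end{document}
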